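# The cut-set bound of line-of-sight wireless networks is achievable up to polylogarithmic factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ randomly placed nodes with unit density, fixed free-space channels, wavenumber $\kappa$ and power $P$. We prove that the multiple-unicast throughput capacity is $\min\{n,\,nP,\,\kappa\sqrt n\}$ up to a factor $(\log n)^{O(1)}$. This settles the regime in which power and spatial degrees of freedom are both scarce. More generally, the cut-set bound is achievable within such a factor for all unicast and multicast traffic when $P\ge1$, and for all balanced traffic when $P<1$. In the classical dense network with static independent phases, the method raises the achievable throughput from $n2^{-O(\sqrt{\log n})}$ to $n/(\log n)^{O(1)}$.

## 1. Introduction

### Model

Place $n$ nodes independently and uniformly in $[0,\sqrt n]^2$. In each time slot node $v$ receives

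$$Y_v=\sum_{u\ne v}h(v-u)X_u+Z_v,\qquad h(z)=\frac{e^{i\kappa|z|}}{|z|},$$

where the noises are independent $\mathcal{CN}(0,1)$ and $\kappa=2\pi/\lambda$. Each node has average power $P$, so $P$ is the SNR at unit distance. The channel is fixed and known, and the nodes are synchronized. We assume $1\le\kappa\le n^{c_0}$ and $0<P\le n^{c_0}$ for an arbitrary constant $c_0$. Write $H_{B,A}$ for the channel matrix from a node set $A$ to a node set $B$.

A *traffic* is a finite family of sessions with independent messages. Each session has a source, a set of destinations and a rate. Let $\mathrm{out}(S)$ be the total rate of the sessions with source in $S$ and a destination outside $S$. Put

$$\mathrm{load}(S)=\mathrm{out}(S)+\mathrm{out}(S^c).$$

Every achievable traffic satisfies the *cut-set bound* [4]:

$$\mathrm{out}(S)\le \mathrm{Cap}(S):=\max_{\Sigma\succeq0,\ \Sigma_{uu}\le P}\log\det\big(I+H_{S^c,S}\Sigma H_{S^c,S}^*\big)\quad\text{for all }S.$$

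Fix a constant $\gamma\ge 1$. A traffic is *balanced* if $\mathrm{out}(S^c)\le\gamma\,\mathrm{out}(S)$ for all $S$. Any unicast traffic in which each node sends as much as it receives is balanced.

The *throughput capacity* $T_n$ is $n$ times the largest common rate when sources and destinations are paired by a random permutation without fixed points.

### Previous results

**Constant SNR.** Franceschetti, Migliore and Minero [5] found the spatial limit $\kappa\sqrt n$. Lee and Chung [10], and independently Özgür, Lévêque and Tse [16], achieved $\min\{n,\kappa\sqrt n\}^{1-\epsilon}$ for permutation traffic. The joint dependence of capacity on node number, area and power is posed as a future goal in [16].

**Low SNR.** Running those schemes in bursts gives about $P\min\{n,\kappa\sqrt n\}$; see [7]. For constant wavelength, Merzakreeva, Lévêque and Özgür [11] showed that the existing architectures are suboptimal at low SNR, and improved on them by telescopic beamforming. Haddad and Lévêque [7] solved the different problem of broadcasting to all nodes, within a factor $n^\epsilon$. To our knowledge, the exponent of $T_n$ remained undetermined around the transition $nP\approx\kappa\sqrt n$ when $P$ is polynomially small.

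**General traffic.** Niesen, Gupta and Shah [13] determined balanced capacity regions within $n^{o(1)}$, assuming independent phases. Logarithmic approximations are known under fast fading [9, 12], and for the degrees of freedom of fixed channels [9]. These do not cover a fixed line-of-sight channel at finite SNR.

**The cost of cooperation.** Even with static independent phases, optimized hierarchical cooperation [15] achieves only $n2^{-\Theta(\sqrt{\log n})}$ [6, 8, 19]. The variant in [14] achieves $n^b/\log n$ for each fixed $b<1$.

### New results

Let $\ell=\log_2n$. Write $x\lesssim y$ if $x\le\ell^{C}y$ for a constant $C$. Constants depend only on $c_0$, $\gamma$ and, in Theorem 3, $\alpha$. All three theorems hold with probability tending to one.

**Theorem 1.** $\ \min\{n,nP,\kappa\sqrt n\}\lesssim T_n\lesssim\min\{n,nP,\kappa\sqrt n\}$.

For example, take constant wavelength and $P=n^{-1/2}$. Multihop and hierarchical cooperation give throughput about $1$. Theorem 1 gives about $\sqrt n$, the same as at $P=1$.

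**Theorem 2.** There is a constant $C$ for which the following holds simultaneously for all traffics. If a traffic satisfies the cut-set bound, and either $P\ge1$ or the traffic is balanced, then it is achievable after its rates are divided by $\ell^C$.

**Theorem 3.** Replace the gains by $e^{i\theta_{uv}}|u-v|^{-\alpha/2}$, where $\alpha\ge2$ and the phases are independent, uniform and fixed in time. Then every traffic with $\mathrm{load}(\{u\})\le\min\{1,Pn^{1-\alpha/2}\}$ for all $u$ is achievable after division by $\ell^C$. In particular, the dense network of [15], which corresponds to $P\asymp n^{\alpha/2}$, has $T_n\ge n/\ell^{C}$.

We do not optimize $C$, and we do not characterize unbalanced traffic at low SNR.

### Method

We start from the idea of Lee and Chung [10]. The fourth moment of the channel matrix between two clusters controls how many antennas carry independent information, and only a random subset of that size should be used.

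At low SNR, discarding the other antennas discards most of the received energy. We therefore first amplify all spatial modes at once, over the air (Section 3). This develops the back-and-forth beamforming of [7], which carries one common message.

We then keep one bit per sampled antenna. The fourth moment shows that these bits are almost entirely information (Section 4). A level of the hierarchy therefore expands the data by a factor $1+O(1/\ell)$ rather than by a constant, and we can afford $O(\ell)$ levels.

## 2. Channel estimates and upper bounds

Let $r_0\in[\ell,2\ell)$ have the form $2^{-j}\sqrt n$. A *square* is a dyadic subsquare of the domain with side at least $r_0$, and a *cell* is a square of side $r_0$. We identify a square with its node set. Put $\sigma=\min\{1,P\}$.

By the Chernoff, union and Markov bounds, we may assume the following:

- every square of side $r$ has $(1+o(1))r^2$ nodes;
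- all distances between nodes are at least $1/n$;
- some node has no other node within distance $\ell^{-3}$.

Summing over cells gives, for every point $x$,

$$\sum_{v:\,|v-x|\ge r_0}|v-x|^{-2}=O(\ell).\tag{1}$$

We use the following consequence of the matrix Chernoff bound [18]. Let $W$ be a sum of independent positive semidefinite matrices of dimension $n^{O(1)}$, each of norm at most $R$. Then with probability at least $1-n^{-3}$,

$$\|W\|\le6\|\mathbb EW\|+O(R\ell).\tag{2}$$

The next lemma is a polylogarithmic version of norm bounds in [7].

**Lemma 1.** For a square $Q$ of side $r\le\sqrt n/8$, let $F(Q)$ be the set of nodes at distance at least $r$ from $Q$. With probability $1-o(1)$, all such squares satisfy

$$\|H_{Q,F(Q)}\|^2\le g_r:=C\ell^2(1+r/\kappa).$$

*Proof.* Let $\Omega$ be the part of the domain at distance at least $r$ from $Q$. We first bound the integral operator $L^2(Q)\to L^2(\Omega)$ with kernel $h(x-y)$.

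Split the kernel according to whether $|x_2-y_2|\le|x_1-y_1|$. By symmetry it suffices to treat the part where this holds. There $s=|x_1-y_1|\ge r/2$. For fixed $x_1,y_1$, the operator in the second coordinate is a restriction of a convolution with Fourier multiplier

$$\int_{-s}^{s}\frac{\exp(i\kappa\sqrt{s^2+t^2}-i\omega t)}{\sqrt{s^2+t^2}}\,dt.$$

The phase has second derivative at least $\kappa/(3s)$. The amplitude has supremum and total variation $O(1/s)$. Van der Corput's lemma [17, Ch. VIII] bounds the multiplier by $O((\kappa s)^{-1/2})$. By Cauchy–Schwarz in the first coordinate, the full operator has squared norm

$$O\Big(\iint_{|x_1-y_1|\ge r/2}\frac{dx_1\,dy_1}{\kappa|x_1-y_1|}\Big)=O(\ell r/\kappa).$$

Round both arguments of the kernel to a grid of mesh $n^{-c_0-3}$. This changes all operator norms under consideration by $o(1)$ and makes the dimensions polynomial, so (2) applies.

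Condition on which nodes lie in $Q$, with $|Q|\le2r^2$. The vectors $f_x=h(x-\cdot)\in L^2(\Omega)$, for nodes $x\in Q$, are independent and have squared norm $O(\ell)$. Applying (2) to $\sum f_xf_x^*$ shows that their Gram matrix has norm $O(\ell r/\kappa+\ell^2)$.

Now also condition on the positions of these nodes. Each remaining node $y$ contributes an independent column $(h(x-y))_{x\in Q}\mathbf 1_{y\in\Omega}$ of squared norm at most $2$. The expected sum of the outer products is the Gram matrix, up to conjugation and a scalar factor at most $2$. Apply (2) again and take a union bound over the $O(n)$ squares. ∎

We assume this event from now on. The next lemma is the spatial limit of [5] in the form we need.

**Lemma 2.** For every square $Q$ of side $r$, we have $H_{Q^c,Q}=H'+E$ with $\operatorname{rank}H'\lesssim\kappa r$ and $\|E\|_F^2\le n^{-c_0-1}$.

*Proof.* Take the maximal squares inside $Q$ whose distance from $\partial Q$ is at least ten times their side. There are $O(r/s)$ of them with side $s$. The uncovered nodes lie within $O(r_0)$ of $\partial Q$, so they contribute rank $O(rr_0)$. It therefore suffices to approximate the columns of one such square, of side $s$, with rank $\lesssim\kappa s$ and entrywise error $n^{-c}$, for any prescribed constant $c$.

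Put the origin at its center, so that $|x_1|,|x_2|\le s/2$ and $|y|\ge10s$. Let $\mathcal J_j$ be the Bessel functions and $\mathcal H_j$ the Hankel functions of the first kind. With $d=|x-y|$, write

$$h(x-y)=\mathcal H_0(\kappa d)\,\Phi(d),\qquad \Phi(d)=\frac{e^{i\kappa d}}{d\,\mathcal H_0(\kappa d)}.$$

We approximate the two factors separately, using standard formulas from [1, Ch. 9].

Graf's addition theorem gives

$$\mathcal H_0(\kappa d)=\sum_{j\in\mathbb Z}\mathcal J_j(\kappa|x|)\,\mathcal H_j(\kappa|y|)\,e^{ij(\arg y-\arg x)}.$$

For $j\ge0$ we have $|\mathcal J_j(a)|\le(a/2)^j/j!$. The recurrence $\mathcal H_{j+1}(b)=(2j/b)\mathcal H_j(b)-\mathcal H_{j-1}(b)$ gives $|\mathcal H_j(b)|\le C\prod_{i=1}^j(1+2i/b)$ for $b\ge1$. The terms of index $\pm j$ therefore have modulus at most

$$C\prod_{i=1}^j\Big(\frac1{10}+\frac{\kappa s}{2i}\Big)\le C5^{-j}\prod_{i=1}^j\max\Big\{1,\frac{5\kappa s}{i}\Big\}\le C5^{-j}e^{5\kappa s}.$$

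So $O(\kappa s+\ell)$ terms, each of rank one, suffice.

For complex $x$ with $|x_1|,|x_2|\le s$, we have $\sum_i(y_i-x_i)^2=|y|^2(1+\zeta)$ with $|\zeta|<1/2$. Thus $d$ extends holomorphically to this polydisc, with $\operatorname{Re}d>0$ and $|d|\ge5s$. In the right half-plane,

$$\mathcal H_0(z)=\sqrt{2/(\pi z)}\,e^{i(z-\pi/4)}\big(1+O(1/|z|)\big).$$

Hence $\Phi(d)$ is holomorphic and $O(\sqrt\kappa)$ on the polydisc. By Cauchy's estimates, its Taylor polynomial in $x$ of degree $O(\ell)$ suffices. This has rank $O(\ell^2)$.

Both factors are polynomially bounded, and the rank of an entrywise product is at most the product of the ranks. ∎

**Lemma 3.**

(a) A square $Q$ of side $r$ satisfies $\mathrm{Cap}(Q),\mathrm{Cap}(Q^c)\lesssim\kappa r$.

(b) If $|S|=O(\ell^2)$, then $\mathrm{Cap}(S),\mathrm{Cap}(S^c)\lesssim1$. Moreover, $\mathrm{Cap}(S)\lesssim P/d^2$, where $d=\min\{1,\operatorname{dist}(S,S^c)\}$.

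*Proof.* Since $\Sigma\preceq nPI$, a cut whose matrix has singular values $s_i$ has capacity at most $\sum_i\log(1+nPs_i^2)$. Each term is $O(\ell)$. This proves the first claim of (b).

For (a), Lemma 2 shows that all but $\lesssim\kappa r$ of the terms sum to $O(1)$. The reverse cut has the transposed matrix.

Finally, $\mathrm{Cap}(S)=O(|S|P\|H_{S^c,S}\|_F^2)$. Apply (1), noting that $O(\ell^2)$ nodes lie within $r_0$ of any point. ∎

## 3. Amplifying all modes at once

A *link of scale* $r\le\sqrt n/8$ is a pair of squares $(A,B)$ such that $A$ has side $r$, $B$ has side $r$ or $r/2$, and all distances between their points lie in $[r,100r]$. Its matrix $H=H_{B,A}$ satisfies

$$|H_{bu}|\asymp1/r,\qquad\|H\|^2\le g:=g_r.\tag{3}$$

Greedy coloring splits the links of scale $r$ into $O(1)$ *classes*, so that squares of different links in one class are at distance at least $r$.

**Lemma 4.** On each link of a class, let the nodes of $A$ hold the entries of a random vector $X$ with $\mathbb EXX^*\preceq I$. There is a protocol, run on all these links simultaneously, after which the nodes of $B$ hold the entries of a vector $Y$ with

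$$\mathbb E\|Y-HX\|^2\le\ell^{-13}r^2.\tag{4}$$

It takes $\lesssim1$ slots and expected energy $\lesssim1/g$ per node.

Direct transmission would need energy of order at least $1$ per node to achieve (4). The lemma saves the factor $g$.

*Proof.* Put $K=H/\sqrt g$ and $T=K^*K$, so that $0\preceq T\preceq I$. For a random vector $x$, define the norm

$$[x]=\|\mathbb Exx^*\|^{1/2}=\sup_{\|w\|=1}(\mathbb E|w^*x|^2)^{1/2}.$$

Let $J=O(\ell)$ be the least positive integer with $4^J\ge g$. We will choose integers $q,M\lesssim1$ such that $\theta=M^{-1/2}$ satisfies $14Jq\theta\le1$.

*One exchange.* Suppose $A$ holds $x$, with $[x]\le a$ on every link. In each of $M$ slots, $A$ transmits $x/\sqrt g$ multiplied by a fresh random sign belonging to that link. The nodes of $B$ remove the signs and average. They obtain $Kx+\xi$.

The signs make the contributions to $\xi$ from different slots and different interfering links uncorrelated. All interferers lie in $F=F(B)$, so

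$$\mathbb E\xi\xi^*\preceq\theta^2\big(I+a^2g^{-1}H_{B,F}H_{B,F}^*\big).$$

By Lemma 1 and (1),

$$[\xi]\le\theta\sqrt{1+a^2},\qquad\mathbb E|\xi_b|^2\le\theta^2\big(1+O(\ell a^2/g)\big).\tag{5}$$

The reverse channel is $H^{\mathsf T}$. By conjugating before transmission and after reception, $B$ can apply $K^*$ with the same error bounds.

*One doubling stage.* Suppose $A$ holds $x$, with $[x]\le a$ on every link and $a\ge1$. Set $z_0=x$. For $0\le i<q$, send $z_i$ to $B$ and back, obtaining a noisy version $w_i$ of $Tz_i$, and set $z_{i+1}=z_i-w_i$. Output

$$x^+=2(x-z_q)=2\sum_{i<q}w_i.$$

If $[z_i]\le2a$ on every link, then by (5) the forward error has norm at most $3a\theta$ and the backward error has norm at most $4a\theta$. Hence $[w_i-Tz_i]\le7a\theta$. Since $I-T$ is a contraction, induction gives

$$[z_i-(I-T)^ix]\le7ia\theta\le a,$$

which also maintains $[z_i]\le2a$. With $p(t)=1-(1-t)^q$, we conclude that

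$$[x^+-2p(T)x]\le14qa\theta.\tag{6}$$

*Iteration.* Start from $x_0=X$ and run $J$ stages. Since $p(T)$ is a contraction, (6) gives by induction

$$[2^{-j}x_j-p(T)^jX]\le14jq\theta,\qquad[x_j]\le2^{j+1}.$$

Send $x_J$ to $B$ by one last exchange, and let $Y=\sqrt g\,2^{-J}(Kx_J+\xi)$. Then

$$Y-HX=H\big(p(T)^J-I\big)X+H\big(2^{-J}x_J-p(T)^JX\big)+\sqrt g\,2^{-J}\xi.$$

Since $\|H\|_F^2=O(r^2)$, the second term has mean square $O((Jq\theta)^2r^2)$. By (5), the third has mean square $O(\ell\theta^2r^2)$.

The first term has mean square at most $\sum_i g\,t_i(1-p(t_i)^J)^2$, where the $t_i$ are the eigenvalues of $T$. Each summand is at most $gJt_i(1-t_i)^q\le gJ/q$. By Lemma 2, all but $D$ of the numbers $gt_i$ sum to at most $1/n$, where

$$D\lesssim\min\{r^2,\kappa r\}\lesssim r^2/g.$$

The first term therefore has mean square at most $\ell^{C}r^2/q+1/n$. Choosing $q$, and then $M$, to be sufficiently large powers of $\lceil\ell\rceil$ proves (4).

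*Cost.* The protocol takes $(2qJ+1)M\lesssim1$ slots. Every input to an exchange has $[\,\cdot\,]=O(\sqrt g)$, and every row of $K$ or $K^*$ has squared norm $O(1/g)$. Together with (5), this shows that every entry of every exchange output has second moment $O(\ell)$.

Every exchange input is a combination, with bounded coefficients, of $X$ and $O(q)$ earlier outputs. Its entries thus have second moment $\lesssim1$. They are divided by $\sqrt g$ before transmission, which gives the energy bound. ∎

## 4. Almost lossless one-bit forwarding

Put

$$L=\ell^7,\qquad\eta=\ell^{-6},\qquad m=\Big\lceil\frac{\eta r^2}{\ell^2L^2g}\Big\rceil.$$

A probability distribution $\mu$ on a square $B$ is *flat* if $\mu(b)\le L/|B|$ for all $b$. A *request* consists of a link $(A,B)$, a set $U\subseteq A$ with $|U|\ge|A|/100$, and a flat distribution $\mu$ on $B$.

Fix at most one request on each link of a class. One *round* runs as follows.

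1. The nodes of $U$ take independent $\mathcal{CN}(0,1)$ inputs $X_u$. All other inputs are zero.
2. The links run Lemma 4.
3. Shared randomness selects $\mathbf b=(b_1,\dots,b_m)$ independently from $\mu$. Node $b_i$ stores the bit $\hat Y_i=\operatorname{sign}\operatorname{Re}Y_{b_i}$.

With the other links treated as noise, this defines a multiple-access channel from $U$ to the output $(\mathbf b,\hat Y)$. Define

$$f(W)=I(X_W;\hat Y\mid X_{U\setminus W},\mathbf b),\qquad W\subseteq U.$$

This function is monotone and submodular. Let

$$\mathcal P(f)=\{\rho\ge0:\rho(W)\le f(W)\text{ for all }W\subseteq U\}.$$

Independent random codebooks achieve the rates $c\rho$ for every $\rho\in\mathcal P(f)$ and $c<1$ [4].

**Lemma 5.** There is $\rho\in\mathcal P(f)$ such that $\rho(U)\ge(1-1/\ell)m$ and $\nu=\rho/\rho(U)$ is flat on $A$.

*Proof.* Let $H_U=H_{B,U}$ and $a_b^2=\sum_{u\in U}|H_{bu}|^2\asymp1$. Each $V_b=\sqrt2\operatorname{Re}(HX)_b/a_b$ is standard normal. For the analysis only, take independent standard normals $N_i$ and put

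$$G_i=\sqrt{1-\eta}\,V_{b_i}+\sqrt\eta\,N_i,\qquad\hat Y_i^\circ=\operatorname{sign}G_i.$$

Define $f^\circ$ like $f$, with $\hat Y^\circ$ in place of $\hat Y$.

*The bits are almost noiseless.* If $G$ is standard normal and $\mathbb E(G-G')^2=O(\eta)$, then

$$\Pr(\operatorname{sign}G\ne\operatorname{sign}G')\le\Pr(|G|\le\eta^{1/3})+O(\eta)/\eta^{2/3}=O(\ell^{-2}).$$

This applies to $G=G_i$ with $G'=V_{b_i}$. By (4) and flatness, it also applies with $G'=\sqrt2\operatorname{Re}Y_{b_i}/a_{b_i}$. The binary entropy of $O(\ell^{-2})$ is $o(1/\ell)$. Writing $\mathrm{Ent}$ for entropy, we obtain

$$\mathrm{Ent}(\hat Y^\circ\mid X,\mathbf b)=o(m/\ell),\qquad\mathrm{Ent}(\hat Y^\circ\mid\hat Y)=o(m/\ell).\tag{7}$$

In particular, $f(W)\ge f^\circ(W)-o(m/\ell)$ uniformly in $W$.

*The bits are almost independent.* Let $\Gamma$ be the covariance matrix of $(G_i)$ given $\mathbf b$. It has unit diagonal and $\Gamma\succeq\eta I$. For $i\ne j$,

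$$\Gamma_{ij}=(1-\eta)\operatorname{Re}(H_UH_U^*)_{b_ib_j}/(a_{b_i}a_{b_j}).$$

By (3), the fourth moment satisfies $\operatorname{tr}\big((H_UH_U^*)^2\big)\le\|H\|^2\|H\|_F^2=O(gr^2)$. Flatness gives

$$\mathbb E\|\Gamma-I\|_F^2=O\big(m(m-1)L^2r^{-4}\cdot gr^2\big)=O(m\eta/\ell^2).$$

The signs of a standard Gaussian vector are uniform, so data processing for relative entropy gives

$$m-\mathrm{Ent}(\hat Y^\circ\mid\mathbf b)\le\mathbb E\,D\big(\mathcal N(0,\Gamma)\,\|\,\mathcal N(0,I)\big)=O\big(\eta^{-1}\mathbb E\|\Gamma-I\|_F^2\big)=O(m/\ell^2).$$

The middle step applies $x-1-\ln x\le(x-1)^2/\eta$, valid for $x\ge\eta$, to the eigenvalues of $\Gamma$. With (7), we get $f^\circ(U)\ge m-o(m/\ell)$.

*The rates can be chosen flat.* Given all other inputs, each $G_i$ observes $X_u$ in independent Gaussian noise at SNR $O(1/(\eta r^2))$. Hence, for large $n$,

$$f^\circ(\{u\})=O\Big(\frac m{\eta r^2}\Big)\le\beta:=\frac{mL}{2|A|}.$$

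Edmonds' formula for polymatroids [3] states that

$$\max\{\rho(U):\rho\in\mathcal P(f),\ \rho_u\le\beta\text{ for all }u\}=\min_{W\subseteq U}\big(f(W)+\beta|U\setminus W|\big).$$

Subadditivity of $f^\circ$ gives $f^\circ(W)+\beta|U\setminus W|\ge f^\circ(U)$. So the minimum is at least $m-o(m/\ell)$. A maximizer $\rho$ satisfies $\rho_u/\rho(U)\le2\beta/m=L/|A|$. ∎

The constant $L$ is the same for $\mu$ and $\nu$, so the lemma can be iterated. Put

$$t_r=\min\{1,P,\kappa/r\}.$$

Below, $k\to\infty$ with the network fixed, and we ignore rounding of message lengths.

**Lemma 6.** Consider any family of requests of scale $r$, with $O(r^2)$ requests on each link. Each request can be assigned a flat distribution $\nu$ on $A$, supported on $U$ and independent of $k$, so that the following holds. There is a protocol of duration $\lesssim k/t_r$, obeying the power constraint, in which for every request:

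- each $u\in U$ starts with an arbitrary string of $(1-3/\ell)k\nu(u)$ bits;
- each $b\in B$ ends with a string of $k\mu(b)$ bits;
- the initial strings can be decoded from the collection of final strings, with error probability tending to zero.

*Proof.* Serve the classes one after another. Within a class, use $O(r^2)$ synchronized turns, with at most one request per link in each turn. A turn has $(1-1/\ell)k/m$ rounds.

Take $\nu$ from Lemma 5 and use fresh independent Gaussian codebooks. For any fixed messages, the other links' inputs are independent Gaussians across rounds, so each link sees the memoryless channel above. Decoding succeeds because $1-3/\ell<(1-1/\ell)^2$.

By the law of large numbers, node $b$ stores at most $k\mu(b)$ bits with probability tending to one. It pads its string to that length.

There are $O(r^2k/m)\lesssim kg$ rounds. By Lemma 4, they take $\lesssim k(1+r/\kappa)$ slots and expected energy $\lesssim k$ per node. Let a node fall silent if it would exceed twice this energy bound. By the law of large numbers, this has vanishing probability. Appending $\lesssim k/P$ silent slots enforces the power constraint. ∎

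Averaged over the shared randomness, the error probability does not depend on the messages. These protocols can therefore be composed, with fresh randomness each time. At the end we fix a good realization of all the shared randomness to obtain a deterministic code.

## 5. Turning the network into wires

A *wire* is a reliable bit pipe from one node to another.

**Lemma 7.** All ordered pairs of nodes at distance $d\le100r_0$ can simultaneously be given wires of rate $\gtrsim\min\{1,\sigma/d^2\}$. In particular, all these rates are $\gtrsim\sigma$.

*Proof.* Say that two pairs conflict if they have endpoints within distance $r_0$ of each other. Each pair has $\lesssim1$ conflicts, so the pairs split into $\lesssim1$ conflict-free groups. Serve the groups in turn, using Gaussian codes of power $\sigma$. By (1), noise plus interference has power $O(\ell)$. ∎

**Lemma 8.** Simultaneously for every square $Q$, of side $r$, and every $v\in Q$, one can provide wires of rate $\gtrsim t_r/r^2$ to $v$ from at least $98\%$ of the nodes of $Q$.

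*Proof.* Time sharing over the $O(\ell)$ scales lets us fix $r$. Lemma 7 handles $r<32r_0$, so assume $r\ge32r_0$. As in [14], we use a recursion of multiple-access problems.

*A chain of squares leading to $v$.* For dyadic $s\in[r_0,\sqrt n/8]$, number the columns of squares of side $s$ from zero. Take the square containing $v$. Shift it four columns right if its column number is $0,1,2$ or $3$ modulo $8$, and four columns left otherwise. Call the result $B_s(v)$.

The pair $(B_s(v),B_{s/2}(v))$ is a link. Indeed, suppose the square of side $s$ containing $v$ has horizontal range $[0,s]$. Then $B_s(v)$ has range $[4s,5s]$ or $[-4s,-3s]$, while $B_{s/2}(v)$ lies in $[2s,3s]$ or $[-2s,-s]$. Each link arises from $O(s^2)$ nodes $v$.

Let $\mu_{r_0,v}$ be uniform on $B_{r_0}(v)$. Define flat distributions $\mu_{s,v}$ on $B_s(v)$ successively for $s=2r_0,4r_0,\dots,r/32$. To do so, apply Lemma 6, for all $v$ together, to the requests with link $(B_s(v),B_{s/2}(v))$, set $U=B_s(v)$ and distribution $\mu_{s/2,v}$.

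Run the resulting protocols from the largest scale to the smallest. The final strings of each are the initial strings of the next. At the bottom, Lemma 7 delivers the $k$ bits stored in $B_{r_0}(v)$ to $v$ in time $\lesssim k/\sigma$. Node $v$ then decodes the levels in reverse order.

The total time is $\lesssim k/t_r$. Even with one further level, the top strings have total length at least

$$(1-3/\ell)^{\ell/2+1}k\ge k/5.$$

*Serving most senders.* Divide $Q$ into $1024$ squares of side $s=r/32$. All but at most nine of these squares $A$ form a link $(A,B_s(v))$.

For one such $A$, put a request with $U=A$ on top of the chain, and let $\nu$ be its distribution. The nodes with $\nu(u)\ge1/(2|A|)$ carry at least half of the mass. By flatness, there are at least $|A|/(2L)$ of them. Each delivers at least $k/(10|A|)$ bits to $v$.

Remove these nodes from $U$, and repeat with a fresh run of the whole chain while $|U|\ge|A|/100$. This takes at most $2L$ passes. Treat the eligible squares $A$ one after another, and all destinations in parallel. In each pass every link has $O(s^2)$ requests, as Lemma 6 requires.

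There are $O(L)$ passes, so the total time is still $\lesssim k/t_r$. The unserved fraction of $Q$ is at most $9/1024+1/100+o(1)<0.02$. ∎

## 6. Routing, and proofs of the theorems

We route over the tree of squares, following [13].

**Proposition 9.** Suppose a traffic satisfies

$$\mathrm{load}(\{u\})\le\sigma\ \text{ for every node }u,\qquad\mathrm{load}(Q)\le\kappa r\ \text{ for every square }Q\text{ of side }r.\tag{8}$$

Then it is achievable after division by $\ell^C$.

*Proof.* Time-share the wires of Lemmas 7 and 8. Call $u\in Q$ *good for* $Q$ if the wires that Lemma 8 provides for $Q$ join it to at least half of $Q$. At most $4\%$ of the nodes of $Q$ are not good.

A good node reaches any $v\in Q$ through at least $0.48|Q|$ paths of two wires. Consider demands within $Q$ whose senders are good, with each node sending and receiving rate $O(t_r)$. Split each demand evenly over its paths. Each wire then carries $O(t_r/r^2)$ as a first hop and $O(t_r/r^2)$ as a second hop. So the wires support these demands up to a polylogarithmic factor.

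A *hub* of $Q$ is a node that is good for $Q$ and for its parent $Q^+$, if there is one. Since $|Q^+|=(4+o(1))|Q|$, at least half of the nodes of $Q$ are hubs.

Consider the tree whose internal vertices are the squares and whose leaves are the nodes, each attached to its cell. Send each session from its source along the minimal subtree joining its terminals. A message located at $Q$ is stored by splitting it evenly among the hubs of $Q$.

The tree edge between $Q$ and $Q^+$ carries total rate

$$\mathrm{load}(Q)\le\min\{\sigma|Q|,\kappa r\}=O(r^2t_r).$$

To cross this edge in either direction, each sending hub divides its share evenly among the receiving hubs. All these hubs are good for $Q^+$, and each sends and receives rate $O(t_r)=O(t_{2r})$. The wires of $Q^+$ support this for all four children. A leaf edge carries rate at most $\sigma$ and is served by Lemma 7.

Every route has $O(\ell)$ hops, so $O(\ell)$ successive uses of the wires deliver all messages. ∎

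**Proof of Theorem 1.** Any permutation traffic with common rate $c\min\{\sigma,\kappa/\sqrt n\}$ satisfies (8) for a small constant $c$. This gives the lower bound.

For the upper bound, apply Lemma 3(b) to a node with no neighbor within $\ell^{-3}$. It shows that the common rate is $\lesssim\sigma$. Also, with probability $1-o(1)$, $\Omega(n)$ sessions leave a given quadrant, so Lemma 3(a) gives $T_n\lesssim\kappa\sqrt n$. ∎

**Proof of Theorem 2.** If $P\ge1$, Lemma 3 shows that the cut-set bound implies (8) up to a polylogarithmic factor. Proposition 9 finishes this case. In particular, the $O(n)$ inequalities (8) describe the whole capacity region up to such a factor.

Now let $P<1$ and let the traffic be balanced. We must account for unusually close nodes, which can exchange data at rates far above $P$.

Join nodes at distance at most $\ell^{-3}$, and call the components *clumps*. A connected set of $\lceil20\ell^2\rceil$ nodes would have diameter $o(1)$ and so meet at most four cells, which contain too few nodes. Hence clumps have $O(\ell^2)$ nodes and diameter at most $1$. Balance and Lemma 3(b) show that every clump has load $\lesssim P$.

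In each clump, choose a root and a Euclidean minimum spanning tree. Route each session inside the clump along the minimal subtree joining its terminals there. Include the root if the session has terminals both inside and outside the clump.

Consider a tree edge of length $d$, and let $S$ be its side not containing the root. The edge carries at most $\mathrm{load}(S)$. The cut property of minimum spanning trees gives $\operatorname{dist}(S,S^c)=d$. By balance and Lemma 3(b),

$$\mathrm{load}(S)\lesssim\min\{1,P/d^2\}.$$

Lemma 7 supports this rate up to a polylogarithmic factor.

It remains to carry the traffic obtained by replacing every terminal with its root. Its node loads are $\lesssim P$. Its load across a square $Q$ of side $r$ is at most $\mathrm{load}(Q)$ plus the loads of the clumps straddling $\partial Q$. There are $\lesssim r$ such clumps, so this is $\lesssim\kappa r+rP\le2\kappa r$. Proposition 9 applies. ∎

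**Proof of Theorem 3.** On a link of scale $r$, put $H=r^{\alpha/2-1}H_{B,A}$. Its entries have modulus $\asymp1/r$. Given the positions, its columns are independent, have squared norm $O(1)$, and have diagonal covariance matrices. By (2), with probability $1-o(1)$ all links satisfy (3) with $g=O(\ell)$.

Replace Lemma 4 by a single exchange: transmit $r^{\alpha/2-1}X$ in $M$ slots with random signs, and average. Since $r^{\alpha-2}d^{-\alpha}\le d^{-2}$ for $d\ge r$, (1) bounds the error variance at each receiver by $O(\ell/M)$. Thus (4) holds with $M\lesssim1$, at energy $\lesssim r^{\alpha-2}$ per node. No reciprocity is needed.

Lemma 5 uses only (3) and (4), so it still holds. Lemma 7 still gives local rates $\gtrsim\sigma$. The proofs of Lemmas 6 and 8 then apply with $t_r=\min\{1,Pr^{2-\alpha}\}$.

The hypothesis gives $\mathrm{load}(\{u\})\le\sigma$ and $\mathrm{load}(Q)=O(r^2t_r)$. These are the only properties of the traffic used in the proof of Proposition 9. ∎
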